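\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\ii}{{\rm i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\begin{document}

\title{Limit Shapes of High Order Solutions of the Derivative Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Darboux transformation of the derivative nonlinear Schr\"odinger equation is studied as its order $N$ tends to infinity, with $x$ and $t$ proportional to $N$. For the vacuum or any plane wave seed, the intensity is shown to converge weakly on the whole space-time plane. The limit is determined by a free boundary problem with three phases, which has exactly one solution. As applications, closed formulas at $t=0$ are found for high order solitons, rational solitons and rogue waves, together with a common law for the central peak.
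\end{abstract}

\section{Introduction}

The derivative nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{dnls}
\ii u_t+u_{xx}+\ii(|u|^2u)_x=0
\end{equation}
governs weakly nonlinear Alfv\'en waves and, after a gauge transformation, short optical pulses subject to self-steepening. Its Lax pair is due to Kaup and Newell \cite{KN}, and its Darboux transformation (DT) was developed in \cite{Im,St,XHW}.

Guo, Ling and Liu \cite{GLL} showed how to repeat the DT at a single spectral parameter. Their generalized Darboux transformation (gDT) gives determinant formulas for five families of high order solutions. Solitons and rational solitons arise with vanishing background (VBC). Rogue waves and two further kinds of rational solitons arise with non-vanishing background (NVBC). They displayed the lowest members and asked for the dynamics of the general one. Later work has treated each fixed order: more explicit solutions \cite{ZGX}, bilinear formulas and peak heights \cite{YCY}, and the patterns formed when an internal parameter is large \cite{YY,LinL}. Rational solitons of fixed order for the related massive Thirring model are analyzed in \cite{ZHFP}.

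None of these results says what a solution looks like when its order $N$ is large. For the focusing nonlinear Schr\"odinger equation this question has been studied by Riemann--Hilbert methods, near the peak in \cite{BLM} and for $x,t$ of size $N$ in \cite{BBW,BM}. The last two works are the closest to ours. They give pointwise asymptotics for one conjugate pair of spectral parameters, one region of the plane at a time. We know of no such far field result for DNLS. Here the spectral parameters of the rational solitons lie on the continuous spectrum, and $|u|^2$ is recovered from a phase rather than from a modulus.

In this paper we prove that $|u_N(N\xi,N\tau)|^2d\xi$ converges weakly, and we identify the limit (Theorem \ref{main}). The result concerns local averages of the intensity, not its oscillations. It holds locally uniformly in $(\xi,\tau)$, with no transition region excluded. It covers all five families, the rational solitons generated from a plane wave being taken with an even number of steps. It also allows several spectral parameters and large internal parameters. For example, at $t=0$ and $x=N\xi$ the limit intensity $\I$ of the $N$-th order rational soliton with VBC is given by
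\[
\I^2(\I-1)=4\xi^{-2}\quad(|\xi|<1),\qquad \I=2-2\sqrt{1-\xi^{-2}}\quad(|\xi|>1).
\]

The proof uses subharmonic functions and does not require the shape of the answer to be known in advance. Several of its ideas come from elsewhere. Describing a weak limit by a problem of potential theory goes back to Lax and Levermore \cite{LL}. Donaldson \cite{Do} treated matrix factorization as a Dirichlet problem with a maximum principle. Passing from linearly dependent holomorphic functions to subharmonic limits is the method of Eremenko and Sodin \cite{ES}, and we take the limit in a differential equation as Bergkvist and Rullg\aa rd do \cite{BR}. The inequalities in our free boundary problem, and uniqueness for them, are known from the segregation of competing species \cite{CTV,WZ}.

Section 2 puts the gDT in a form suited to estimates and expresses the intensity through a winding angle. Section 3 introduces the free boundary problem and proves the limit theorems. Section 4 computes limit shapes for the five families and for the central peak. Section 5 lists what remains open.

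\section{Generalized Darboux transformation for DNLS}

We use $\kappa=1/(\ii\zeta)$, where $\zeta$ is the spectral parameter of \cite{GLL}. The Lax pair is $\Phi_x=U\Phi$, $\Phi_t=V\Phi$, with
\[
U=\ii\kappa^2\sigma_3+\ii\kappa Q,\qquad Q=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix},
\]
\[
V=-2\ii\kappa^4\sigma_3-2\ii\kappa^3Q+\ii\kappa^2Q^2\sigma_3+\ii\kappa Q^3+\kappa Q_x\sigma_3 .
\]
Here $\sigma_1,\sigma_3$ are Pauli matrices. For any $u$, the expression $U_t-V_x+[U,V]$ contains only the first power of $\kappa$, and it vanishes exactly when \eqref{dnls} holds. Write $f^*(\kappa)=\overline{f(\bar\kappa)}$, entry by entry. Both $U$ and $V$ have the symmetries
\begin{equation}\label{sym}
X(\kappa)=\sigma_3X(-\kappa)\sigma_3=\sigma_1X^*(\kappa)\sigma_1 .
\end{equation}

\subsection{Seed solutions}

The seed is $u_0=Ae^{\ii\vartheta}$, where $\vartheta=ax-(a^2+aA^2)t$, $A\ge0$ and $a\in\mathbb R$. For the vacuum $A=0$ we take $a=0$. Put
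\[
L=\begin{pmatrix}\kappa^2-a/2&A\kappa\\-A\kappa&-\kappa^2+a/2\end{pmatrix},\qquad
T=x-(2\kappa^2+A^2+a)t+s_N(\kappa^2),
\]
where the real polynomial $s_N$ carries the internal parameters. Then
\[
\Phi=Ee^{\ii TL},\qquad E=e^{\ii\vartheta\sigma_3/2},
\]
solves the Lax pair of $u_0$. It is entire in $\kappa$, has determinant $1$ and satisfies \eqref{sym}. Let $v=(1,1)^{\mathsf T}$ and
\begin{equation}\label{k}
k^2=\Big(\kappa^2-\frac a2\Big)^2-A^2\kappa^2,\qquad
\chi=\frac{\kappa^2+A\kappa-a/2}{k},\qquad v_\pm=\frac{v\pm\chi\sigma_3v}{2}.
\end{equation}
Then $Lv_\pm=\pm kv_\pm$, $v_++v_-=v$ and $\det(v_+,v_-)=\chi$. The function $\chi$ is finite and nonzero wherever $k\ne0$.

\subsection{Darboux matrix and intensity}

Fix distinct spectral parameters $\kappa_j$ with $\Re\kappa_j>0$ and multiplicities $m_j$, and let
\[
P(\kappa)=\prod_j(\kappa-\kappa_j)^{m_j},\qquad n=\sum_jm_j .
\]
We assume that $P$ has real coefficients and that $m_j$ is even whenever $\kappa_j$ is real. Thus $n$ is even, $P\ge0$ on $\mathbb R$ and $P(0)>0$.

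\begin{prop}\label{gdt}
For each $(x,t)\in\mathbb R^2$ there is exactly one matrix
\[
D=\begin{pmatrix}p&q\\q^*&p^*\end{pmatrix},\qquad p=\mu\kappa^n+\dots+P(0),\qquad q=q_{n-1}\kappa^{n-1}+\cdots,
\]
with $p$ an even and $q$ an odd polynomial, such that $D\Phi v/P$ is entire. Moreover:
\begin{enumerate}
\item[(i)] $\det D=P(\kappa)P(-\kappa)$, $|\mu|=1$, and $\|D(\kappa)\|\le|P(-\kappa)|$ for $\Re\kappa\ge0$;
\item[(ii)] $u=\mu(\mu u_0-2q_{n-1})$ is a smooth solution of \eqref{dnls} on $\mathbb R^2$;
\item[(iii)] $p$ has no real zero, and the increment $\gamma(x,t)$ of $\arg p$ along $0\le\kappa<\infty$ satisfies
\begin{equation}\label{mass}
|u|^2=A^2-2\gamma_x .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
The first component of $D\Phi v$ gives $n$ linear equations for the $n$ free coefficients, and the second component then follows from \eqref{sym}. Since $\Phi v$ never vanishes, $P$ divides $\det D$. As $\det D$ is even and has degree at most $2n$, it is a constant multiple of $P(\kappa)P(-\kappa)$. For the homogeneous system $p(0)=0$, so the constant is zero. On the imaginary axis
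\[
D^\dagger D=(|p|^2+|q|^2)I=(\det D)I,
\]
so the homogeneous system has only the trivial solution. Hence $D$ exists, is unique and is smooth in $(x,t)$. The value at $\kappa=0$ gives $\det D$, and the leading coefficient gives $|\mu|=1$. The matrix $D/P(-\kappa)$ is bounded and holomorphic for $\Re\kappa>0$ and unitary on the boundary. This proves (i).

By \eqref{sym} the matrix
\begin{equation}\label{W}
W=\big(D\Phi v/P(\kappa),\ D\Phi\sigma_3v/P(-\kappa)\big)
\end{equation}
is entire, and $\det W=-2$. Let $U_0,V_0$ be the Lax matrices of $u_0$. The rational functions
\[
\tilde U=W_xW^{-1}=D_xD^{-1}+DU_0D^{-1},\qquad \tilde V=W_tW^{-1}=D_tD^{-1}+DV_0D^{-1}
\]
are therefore polynomials. They are traceless, satisfy \eqref{sym}, vanish at $\kappa=0$ and have the same leading terms as $U_0,V_0$. Expansion at infinity shows that $\tilde U$ is the matrix $U$ of the potential $u$ in (ii). The powers $\kappa^5$ and $\kappa^3$ of the compatibility condition give $\tilde V-V=c(\kappa^2\sigma_3+\kappa Q)$ with a scalar $c(x,t)$. Both $\tr V^2$ and $\tr\tilde V^2=\tr V_0^2+O(\kappa^4)$ lack the power $\kappa^6$, so $c=0$. This proves (ii).

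On the real axis $|p|^2=|q|^2+P(\kappa)P(-\kappa)$. A real zero of $p$ would thus be some $\pm\kappa_j$, and $D=(\kappa^2-\kappa_j^2)D_1$ with $D_1$ polynomial. Then $D_1\Phi v$, and hence $\det D_1$, would vanish at $\kappa_j$ to order at least $m_j-1$. By (i) the order is $m_j-2$, a contradiction. So $\gamma$ is a continuous branch of $\arg\mu$. Finally $U^2=(-\kappa^4+|u|^2\kappa^2)I$ and $D^{-1}D_x=\ii\gamma_x\sigma_3+O(\kappa^{-1})$. The coefficient of $\kappa^2$ in $\tr U^2=\tr(U_0+D^{-1}D_x)^2$ gives \eqref{mass}.
\end{proof}

\begin{rem}
Up to a scalar factor, $D$ is the generalized Darboux matrix of \cite{GLL} for the eigenfunction $\Phi v$, because both are determined by the same vanishing conditions. Real $\kappa_j$ correspond to their gDT-I and conjugate pairs to their gDT-II.
\end{rem}

\section{Large order limit of the generalized Darboux transformation}

From now on $A$, $a$ and the $\kappa_j$ are fixed, while $N\to\infty$ with
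\[
m_j/N\to\nu_j>0,\qquad s_N/N\to s,\qquad \deg s_N\ \text{bounded}.
\]
The solution of Proposition \ref{gdt} is denoted by $u_N$. For $(\xi,\tau)\in\mathbb R^2$ define
\[
\theta=k\,\big[\xi-(2\kappa^2+A^2+a)\tau+s(\kappa^2)\big],\qquad
G=\frac12\sum_j\nu_j\log\left|\frac{\kappa+\bar\kappa_j}{\kappa-\kappa_j}\right| .
\]
On the imaginary axis $\Im\theta=0$ and $G=0$. Also $G\to0$ at infinity.

We use the following facts about subharmonic functions \cite[Chapter III]{Ho}. On a domain, a sequence $\psi_N$ that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic $\psi$. Along that subsequence the gradients converge in $L^1_{\rm loc}$ and the Riesz measures converge weakly. Furthermore $\limsup\psi_N\le\psi$, with equality outside a polar set. Isolated points are removable for subharmonic functions that are bounded above.

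\subsection{The three-phase problem}

Let $\Sigma$ be the set of pairs $(\kappa,k)$ satisfying \eqref{k} with $\Re\kappa>0$, $\kappa\ne\kappa_j$ and $k\ne0$. It is a two-sheeted cover of a punctured half-plane. For the vacuum it consists of the two separate sheets $k=\pm\kappa^2$.

\medskip\noindent
{\bf Problem.} Find continuous functions $f_1,f_2,f_3\ge0$ on $\Sigma$ with
\begin{equation}\label{sheet}
f_1(\kappa,-k)=f_2(\kappa,k),\qquad f_3(\kappa,-k)=f_3(\kappa,k),
\end{equation}
such that, with $h_i=f_1+f_2+f_3-2f_i$:
\begin{enumerate}
\item[(a)] $f_if_j=0$ for $i\ne j$, and each $h_i$ is subharmonic;
\item[(b)] $h_1+\Im\theta\to0$, on both sheets, as $\kappa$ tends to a point of the imaginary axis or to infinity;
\item[(c)] $f_3-G$ is bounded near each $\kappa_j$, and the $f_i$ are bounded near the other punctures.
\end{enumerate}
We call $\{f_i>0\}$ the $i$-th phase. In it $h_i=-h_j$ for $j\ne i$, so all three functions are harmonic there.

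\begin{lem}\label{uniq}
The problem has at most one solution. In particular, a solution satisfies
\begin{equation}\label{refl}
f_i(\bar\kappa,-\bar k)=f_i(\kappa,k).
\end{equation}
\end{lem}

\begin{proof}
Given two solutions, put $\delta=\sum_i|f_i-\tilde f_i|$. By \eqref{sheet} it depends on $\kappa$ only, and $\delta\ge\tilde h_i-h_i$ for each $i$. At a point where $\delta>0$, we may assume that $f_i$ is the largest of the six values. Then $\delta=\tilde h_i-h_i$ at that point, and $\tilde h_i-h_i$ is subharmonic nearby because $h_i$ is harmonic. So $\delta$ satisfies the local submean inequality and is subharmonic.

Since $f_3=(h_1+h_2)/2$ and $f_1-f_2=(h_2-h_1)/2$, condition (b) gives $\delta\to0$ at the imaginary axis and at infinity. By (c), $\delta$ is bounded near the punctures. Hence $\delta=0$. Identity \eqref{refl} follows because the reflection preserves $\Im\theta$ and $G$.
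\end{proof}

\subsection{Limit of the Darboux matrix}

Consider the three vector functions
\[
y_1=D\Phi v_+=e^{\ii kT}DEv_+,\qquad y_2=D\Phi v_-=e^{-\ii kT}DEv_-,\qquad y_3=D\Phi v=y_1+y_2 .
\]

\begin{thm}\label{matrix}
The three-phase problem has a solution for every $(\xi,\tau)$. If $(x,t)=(x_N,t_N)$ with $(x_N,t_N)/N\to(\xi,\tau)$, then
\[
h_{i,N}:=\frac1N\log\frac{|y_i|}{|\det D|^{1/2}}\longrightarrow h_i\quad\text{in }L^1_{\rm loc}(\Sigma),\qquad i=1,2,3 .
\]
There is a rational function $R(\kappa)\not\equiv0$ such that $(2\partial_\kappa h_i)^2=-R$ almost everywhere, for all three $i$.
\end{thm}

\begin{proof}
By Lemma \ref{uniq} it suffices to show that every subsequence has a further subsequence converging to a solution with the stated property.

\emph{Step 1: bounds.} Let $G_N=(2N)^{-1}\log|P(-\kappa)/P(\kappa)|$, so that $G_N\to G$. By Proposition \ref{gdt}(i), the unimodular matrix $D/\sqrt{\det D}$ and its inverse have norm at most $e^{NG_N}$. This bounds $h_{1,N}$ and $h_{2,N}$ locally uniformly, from both sides. The relations $y_3=y_1+y_2$ and $|\det(y_i,y_j)|=|\chi\det D|$, $i\ne j$, then bound $h_{3,N}$. These functions are subharmonic. So a subsequence converges to locally bounded subharmonic functions $h_i$, and
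\begin{equation}\label{bounds}
|h_1+\Im\theta|\le G,\quad |h_2-\Im\theta|\le G,\quad h_i+h_j\ge0,\quad h_i\le\max(h_j,h_l)
\end{equation}
whenever $\{i,j,l\}=\{1,2,3\}$. The last inequality says that the two largest of the three values are equal.

The function $h_{3,N}+G_N=N^{-1}\log|y_3/P|$ is subharmonic in a full disc around $\kappa_j$. The maximum principle therefore gives
\begin{equation}\label{pole}
h_3\le C-G\quad\text{near }\kappa_j .
\end{equation}

\emph{Step 2: a differential equation of bounded degree.} The $y_i$ are constant linear combinations of the columns of
\[
Z=W\operatorname{diag}\big(P(\kappa),\chi P(-\kappa)\big),
\]
with $W$ from \eqref{W}. Hence $y_i'=\mathcal Ay_i$, where $\mathcal A=Z'Z^{-1}$ and the prime is $d/d\kappa$. Since $W^{\pm1}$ are entire and $\chi^2$ is rational, $\mathcal A$ is single valued. Its only finite poles are simple ones, at $\pm\kappa_j$ and at zeros of $k$. The formulas for $y_1,y_2$ show that $\mathcal A$ has at most a pole of bounded order at infinity. Thus $\mathcal A$ is rational, of degree bounded independently of $N$. For large $N$ it is not scalar, since its residue at $\kappa_1$ has eigenvalues $m_1$ and $O(1)$.

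For a vector $y\ne0$, the mean of $\log(|y|/|\ell y|)\ge0$ over unit rows $\ell$ is an absolute constant. Integrate this for $y=y_1,y_2,y_3$ against a positive, continuous, integrable weight on $\Sigma$. We obtain constant rows $\ell_N$ such that the functions $z_i=\ell_Ny_i/\sqrt{\det D}$ satisfy
\[
N^{-1}\log|z_i|\to h_i\quad\text{in }L^1_{\rm loc}.
\]
We may also require that $\ell_N$ and $\ell_N\mathcal A$ are not identically parallel, as this excludes only a null set of rows. Then all three $z_i$ solve one equation
\[
z''+a_Nz'+b_Nz=0,
\]
whose coefficients are rational of bounded degree. Its Wronskian is a constant multiple of $\chi\det(\ell_N;\ell_N\mathcal A)$. So $a_N$ is a sum of boundedly many simple fractions with bounded residues, and $a_N/N\to0$ locally in measure.

Put $r_i=z_i'/z_i$. Then $r_i/N\to2\partial_\kappa h_i$ in $L^1_{\rm loc}$. On a small disc, $r_i$ is a sum of $O(N)$ terms $(\kappa-\zeta)^{-1}$, taken over the zeros $\zeta$ of $z_i$ in a slightly larger disc, plus a holomorphic function of size $O(N)$. Hence $\int|r_i'|^{3/4}=O(N)$ locally, and $r_i'/N^2\to0$ locally in measure. Dividing
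\[
r_i'+r_i^2+a_Nr_i+b_N=0
\]
by $N^2$, we find that $b_N/N^2\to-(2\partial_\kappa h_i)^2$ locally in measure.

A sequence of rational functions of bounded degree has a subsequence that converges, off a finite set, to a rational function or to $\infty$. The second case is excluded here. So $(2\partial_\kappa h_i)^2=-R$ with $R$ rational, and $R\not\equiv0$ by \eqref{pole}.

\emph{Step 3: local structure.} A locally bounded subharmonic function has its gradient in $L^2_{\rm loc}$. So $R$ has at most simple poles on $\Sigma$. Therefore $|\nabla h_i|=|R|^{1/2}\in L^3_{\rm loc}$, and $h_i$ is continuous.

Near a point where $R\ne0,\infty$, use the coordinate $\omega=\int\sqrt R\,d\kappa$ centred at that point. Then $2\partial_\omega h_i=\pm\ii$ almost everywhere. Consequently
\begin{equation}\label{local}
h_i\ \text{is a convex function of }\Im\omega\ \text{alone, with slopes }\pm1 .
\end{equation}

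\emph{Step 4: the phases.} Let
\[
d=\tfrac12\min_{i\ne j}(h_i+h_j)=\tfrac12\big(\max_ih_i+\min_ih_i\big)\ge0 .
\]
It depends on $\kappa$ only. In a coordinate $\omega$ it is a piecewise affine function of $\Im\omega$, and we claim that it is convex. Where one $h_i$ is strictly smallest, $d=(h_i+h_j)/2$ nearby, which is convex. Where all three are equal, consider slopes in the two directions leading away from the point. On each side the slope of $d$ is nonnegative, unless all three $h_i$ have slope $-1$ there. In that case convexity gives them all slope $+1$ on the other side, and $d$ is affine. This proves the claim.

Thus $d$ is subharmonic off a finite set. By \eqref{bounds}, $d\le(h_1+h_2)/2\le G$. By \eqref{bounds} and \eqref{pole}, $d\le(h_1+h_3)/2\le C$ near each $\kappa_j$. The maximum principle gives $d=0$.

At every point the triple $(h_1,h_2,h_3)$ is therefore a permutation of $(-f,f,f)$ with $f\ge0$. So the functions $f_i=\max(-h_i,0)$ satisfy (a). Changing the sign of $k$ interchanges $y_1$ and $y_2$, which gives \eqref{sheet}. Conditions (b) and (c) follow from \eqref{bounds} and \eqref{pole}.
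\end{proof}

\subsection{Limit of the intensity}

Theorem \ref{matrix} controls moduli, whereas \eqref{mass} involves an argument. The two are linked provided that zeros do not pile up on the real axis. We write $\partial_y$ for the derivative with respect to $\Im\kappa$.

\begin{lem}\label{phase}
Let $F_N$ be holomorphic in a disc and zero-free on an open real interval $J$ whose closure lies in the disc. Suppose that $N^{-1}\log|F_N|$ converges in $L^1_{\rm loc}$ to a subharmonic function $\psi$, which is finite on $\bar J$ and harmonic near all but countably many points of $J$. Then $\partial_y\psi$ is integrable on $J$, and
\[
N^{-1}\Delta_J\arg F_N\to-\int_J\partial_y\psi\,d\kappa .
\]
\end{lem}

\begin{proof}
The Riesz measure of $\psi$ has no atom at a point where $\psi$ is finite, so it gives no mass to $\bar J$. Multiply the Riesz measures of $N^{-1}\log|F_N|$ and of $\psi$ by a continuous cutoff equal to $1$ near $\bar J$, and call the results $\Lambda_N$ and $\Lambda$. Near $\bar J$, each function is the logarithmic potential of its measure plus a harmonic function. The harmonic parts converge together with their derivatives. Their contributions to the argument thus converge, by the Cauchy--Riemann equations.

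The potential contributes $\int\Delta_J\arg(\kappa-\zeta)\,d\Lambda_N(\zeta)$. The integrand is bounded by $\pi$ and continuous off $\bar J$, so this tends to the same integral against $\Lambda$. Since $\int_J|\partial_y\log|\kappa-\zeta||\,d\kappa\le\pi$, Fubini's theorem finishes the proof.
\end{proof}

On the positive $\kappa$ axis we fix the sheet as follows. Where $k^2>0$, we give $k$ the sign of $\kappa^2-a/2$. On an interval where $k^2<0$, either branch may be taken.

\begin{thm}\label{main}
Let $h_1$ come from the solution of the three-phase problem, and put
\begin{equation}\label{M}
\M(\xi,\tau)=2\int_0^\infty\partial_y\big(h_1+\Im\theta\big)\,d\kappa .
\end{equation}
Then $\M$ is continuous on $\mathbb R^2$, and
\begin{equation}\label{limit}
\lim_{N\to\infty}\int_{\xi_1}^{\xi_2}|u_N(N\xi,N\tau)|^2\,d\xi=A^2(\xi_2-\xi_1)+\M(\xi_2,\tau)-\M(\xi_1,\tau),
\end{equation}
uniformly for $(\xi_1,\xi_2,\tau)$ in compact subsets of $\mathbb R^3$.
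\end{thm}

\begin{proof}
We show that $-2\gamma(x_N,t_N)/N\to\M(\xi,\tau)$ whenever $(x_N,t_N)/N\to(\xi,\tau)$. Convergence along all such sequences implies that the limit is continuous and that the convergence is locally uniform. Then \eqref{limit} follows from \eqref{mass}.

First, $h_1$ is harmonic near all but countably many points of the positive axis. Indeed, suppose it fails to be harmonic at a real point of $\Sigma$ where $R\ne0,\infty$. All $f_i$ vanish there, and $h_1=|\Im\omega|$ nearby by \eqref{local}. So the first phase is absent. One phase cannot occupy both sides of the curve $\Im\omega=0$, because $-|\Im\omega|$ is not convex. Hence one side carries the second phase and the other the third. By \eqref{refl}, $f_3$ is symmetric about the real axis, so this analytic curve is not the axis. It therefore meets the axis in an isolated point, which proves the claim.

On the chosen sheet $\Re\chi\ge0$. So $v_+$ is parallel to $(1,\eta)^{\mathsf T}$, where $\eta=(1-\chi)/(1+\chi)$ satisfies $|\eta|\le1$. Write $DE(1,\eta)^{\mathsf T}=(F_N,\tilde F_N)^{\mathsf T}$. For $\kappa>0$,
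\begin{equation}\label{F}
|F_N|^2-|\tilde F_N|^2=(1-|\eta|^2)\det D\ge0,\qquad
F_N=e^{\ii\vartheta/2}p\,\Big(1+\frac qp\,\eta e^{-\ii\vartheta}\Big).
\end{equation}
Here $|q/p|<1$ except at the $\kappa_j$. On an interval containing no $\kappa_j$, the function $F_N$ is thus zero-free, and the increments of $\arg F_N$ and $\arg p$ differ by at most $\pi$. By Theorem \ref{matrix},
\[
\frac1N\log\big|(F_N,\tilde F_N)\big|\to\varphi:=h_1+\Im\theta+\frac12\sum_j\nu_j\log|\kappa^2-\kappa_j^2|
\]
in $L^1_{\rm loc}$. The last sum has zero normal derivative on the real axis. By (b) and (c), $\varphi$ is bounded on bounded parts of the positive axis, even near a real $\kappa_j$.

Cut $(0,\infty)$ at the real $\kappa_j$, at the zeros of $k$ and at finitely many further points. We arrange that each piece $J$ is relatively compact in a disc on which $\eta$ is holomorphic, in a local coordinate that is real and increasing on $J$. This coordinate is $\kappa$ itself, or $\pm\sqrt{\pm(\kappa-\kappa_0)}$ next to a zero $\kappa_0$ of $k$, or $-1/\kappa$ for the last piece. On the last piece we also divide $F_N$ by $\kappa^n$ and subtract $\sum\nu_j\log|\kappa|$ from $\varphi$. This makes $\varphi$ bounded there and changes neither the argument nor the normal derivative.

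On each disc $N^{-1}\log|F_N|$ is locally uniformly bounded above, by Proposition \ref{gdt}(i) and \eqref{sym}. By \eqref{F} and Step 1 above, it is bounded below at each point of $J$. Let $\psi$ be the limit of a subsequence. Then $\psi\le\varphi$ near $J$, while \eqref{F} gives $\psi\ge\varphi$ on $J$ outside a polar set. By the maximum principle, $\psi=\varphi$ near every point of $J$ at which $\varphi$ is harmonic. Since $\varphi$ is bounded on $J$, upper semicontinuity shows that $\psi$ is finite on $\bar J$. Lemma \ref{phase} now gives
\[
N^{-1}\Delta_J\arg F_N\to-\int_J\partial_y\varphi\,d\kappa ,
\]
the right side being independent of the coordinate and of the subsequence. Summing over the finitely many pieces proves the theorem.
\end{proof}

\begin{rem}
By \eqref{refl}, $R$ is real on the real axis. So $\partial_yh_1$ equals $\pm\sqrt R$ where $R>0$ and vanishes where $R<0$, and \eqref{M} is built from hyperelliptic integrals. Internal parameters with $s_N=o(N)$ have no effect on the limit.
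\end{rem}

\section{Limit shapes of high order solutions for DNLS}

In this section $s=0$. We call $\I=A^2+\partial_\xi\M$ the limit intensity. By Theorem \ref{main} it is a measure in $\xi$ without atoms, so formulas valid off a finite set describe it completely. Replacing $(\xi,\tau)$ by $(-\xi,-\tau)$ interchanges $f_1$ and $f_2$. Since $\partial_y(h_1+h_2)=2\partial_yf_3=0$ on the real axis, this changes the sign of $\M$. Hence $\I(-\xi,-\tau)=\I(\xi,\tau)$.

We pass to the variable $w=\kappa^2$, and a prime now means $d/dw$. Put $w_j=\kappa_j^2$ and $\theta_0=\xi w-2\tau w^2$. By Lemma \ref{uniq} it is enough to exhibit a solution. We define it over the upper half-plane $\mathbb C_+$, on the sheet $k\sim w$, and extend it by \eqref{sheet} and \eqref{refl}. We write $H_\pm=\max(\pm H,0)$.

\subsection{Solutions with VBC}

Here $A=0$ and $\theta=\theta_0$, and we take $(\xi,\tau)\ne(0,0)$. Let $0\le\alpha<\beta$, and let $r=\sqrt{(w-\alpha)(w-\beta)}\sim w$ be cut along $[\alpha,\beta]$. Consider $g'=B/r$, where $B$ is a real rational function whose only finite poles are simple ones at the $w_j$. We require $B(\beta)=\alpha B(\alpha)=0$ and
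\begin{equation}\label{g}
g'=\theta_0'+O(w^{-2})\ \text{ at }\infty,\qquad
\operatorname*{Res}_{w_j}g'=\frac{\ii\nu_j}{2}\ \text{ for }\Im w_j\ge0 ,
\end{equation}
with boundary values taken from above. Put $H=\Im\int_\beta^wg'$. This function is single valued and harmonic in $\mathbb C_+\setminus\{w_j\}$, and $H+G$ is bounded near each $w_j$. It vanishes on $\mathbb R\setminus(\alpha,\beta)$ and continues evenly across $(\alpha,\beta)$. Also $H-\Im\theta_0\to0$ at infinity.

\begin{lem}\label{band}
Assume the following.
\begin{enumerate}
\item[(i)] $H<0$ on $(\alpha,\beta)$, and the component $\Omega$ of $\{H<0\}\subset\mathbb C_+$ bordering this interval contains every $w_j\in\mathbb C_+$.
\item[(ii)] $g'>0$ at some real point on each side of $[\alpha,\beta]$, and every positive point outside $[\alpha,\beta]$ with $g'<0$ lies on a real half-line on which $g'<0$.
\end{enumerate}
Then $f_1=H_+$, $f_3=H_-1_\Omega$, $f_2=H_--f_3$ solve the three-phase problem. If this holds on an interval of $\xi$, with smooth dependence on $\xi$ and with $\alpha>0$ or $\alpha\equiv0$, then
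\[
\partial_\xi g'=r',\qquad \I=\big(\sqrt\beta-\sqrt\alpha\,\big)^2 .
\]
\end{lem}

\begin{proof}
Since $H\le0$ on $\mathbb R$, every component of $\{H>0\}$ is unbounded. Near infinity $g$ is real on the real axis and has a pole of order one or two. So $\{H>0\}\subset\mathbb C_+$ has just one component. The two points in (ii) can be joined by an arc in it, and this arc encloses $\Omega$. Thus $\Omega$ is bounded, and (b), (c) follow.

In $\mathbb C_+\setminus\{w_j\}$ the functions $h_1=-H$, $h_2=H+2f_3$ and $h_3=H+2f_2$ are subharmonic. Near $(\alpha,\beta)$ only the third phase is present, and $f_3$ is harmonic off the $w_j$. Take a positive point outside $[\alpha,\beta]$ where $g'\ne0$. By (ii), the bounded set $\Omega$ does not border it. So near this point $(h_1,h_2,h_3)=(-H,H,|H|)$, with $H$ continued oddly. The finitely many remaining points are removable. This proves (a), and \eqref{M} becomes
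\begin{equation}\label{Mg}
\M=2\int_0^\infty\Re(\theta'-g')\,dw .
\end{equation}

The residues of $g'$ do not depend on $\xi$, and $B$ vanishes at each moving endpoint. So $r\,\partial_\xi g'$ is a polynomial. As $\partial_\xi g'=1+O(w^{-2})$, it follows that $\partial_\xi g'=r'$. Therefore
\[
\partial_\xi\M=2\int_0^\infty(1-\Re r')\,dw=\alpha+\beta-2\sqrt{\alpha\beta}.\qedhere
\]
\end{proof}

One choice will be used repeatedly. Take $[\alpha,\beta]=[0,\rho]$, with $\rho$ larger than every real $w_j$, and
\begin{equation}\label{core}
g'=\sqrt{1-\frac\rho w}\;b(w),\qquad b(w)=\xi-2\tau\rho-4\tau w+\sum_j\frac{\nu_j\kappa_j}{2\sqrt{\rho-w_j}\,(w-w_j)},
\end{equation}
with principal square roots. The residues are those in \eqref{g}. Expansion at infinity shows that the first condition in \eqref{g} is equivalent to
\begin{equation}\label{hodo}
\rho\,(\xi-3\tau\rho)=\sum_j\frac{\nu_j\kappa_j}{\sqrt{\rho-\kappa_j^2}} .
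\end{equation}
Whenever Lemma \ref{band} applies to \eqref{core}, it gives $\I=\rho$.

\medskip\noindent
{\bf Case 1}: High order rational solitons

Take $P=(\kappa-1)^{2N}$, so $\nu_1=2$. Up to scaling and sign, $u_N$ is the $N$-th order rational soliton of \cite{GLL}. Let $\rho_1(\xi)>1$ be the real root of
\[
\rho^2(\rho-1)=4\xi^{-2}.
\]

\begin{prop}\label{rational}
Let $X=\xi-4\tau>0$ satisfy $X^4>192(2\sqrt3-3)\tau^2$. Let $Y$ be the unique root in $\big(\frac{3+\sqrt3}6X,X\big]$ of
\[
Y^2(X-Y)(3Y-X)=16\tau^2,
\]
and put $c=4\tau/[Y^2(3Y-X)]$. If $1+2c>Y^{-2}$, then
\begin{equation}\label{outer}
\I(\xi,\tau)=2+2c-2\sqrt{1+2c-Y^{-2}} .
\end{equation}
The complete profile at $\tau=0$ is
\[
\I=\rho_1(\xi)\quad(|\xi|<1),\qquad \I=2-2\sqrt{1-\xi^{-2}}\quad(|\xi|>1).
\]
\end{prop}

\begin{proof}
The quartic in $Y$ has derivative $-2Y(6Y^2-6XY+X^2)$, which is negative on the stated interval. It decreases there from $X^4/[12(2\sqrt3-3)]$ to $0$. So $Y$ exists and is smooth.

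Put $z=w-1$, $l=\sqrt{c^2+Y^{-2}}$, $\alpha=1+c-l$, $\beta=1+c+l$ and
\[
g'=(Y-4\tau z)\,r/z .
\]
Then $\alpha<1<\beta$ and $\alpha\beta=1+2c-Y^{-2}>0$. The definitions give $4\tau c=X-Y$ and $2\tau l^2=cY$. Together with $r/z=1-c/z-l^2/(2z^2)+\cdots$ and $r|_{z=0}=\ii/Y$, these identities yield \eqref{g}.

The factor $Y-4\tau z$ is positive on $[\alpha,\beta]$. Indeed, its value at the midpoint is $2Y-X>0$, and its end values have product $6Y^2-6XY+X^2>0$. So $H$ decreases from $0$ on $(\alpha,1)$ and increases to $0$ on $(1,\beta)$. On $\mathbb R\setminus[\alpha,\beta]$, $g'$ has the sign of this linear factor. Lemma \ref{band} gives \eqref{outer}. At $\tau=0$ we have $Y=\xi$ and $c=0$.

For $\tau=0$ and $0<\xi<1$, equation \eqref{hodo} gives $\rho=\rho_1(\xi)>2$, and
\begin{equation}\label{b1}
b(w)=\xi\,\frac{w-1+\rho/2}{w-1}.
\end{equation}
The zero of $b$ is negative, so (i) and (ii) hold in the same way.
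\end{proof}

\begin{rem}
In the region of \eqref{outer}, the residue theorem gives
\[
\M=2\pi+2\int_{-\infty}^0(g'-\theta_0')\,dw=2\pi+O(X^{-1})\qquad(X\to\infty).
\]
The total mass of $u_N$ is at most $4\pi N$, since $|\gamma|<\pi N$. Thus, as $N\to\infty$, all but a fraction $O(|\tau|^{-1/2})$ of the mass lies in the region
\[
|x-4t|\le\big[192(2\sqrt3-3)\big]^{1/4}\sqrt{N|t|}.
\]
\end{rem}

\medskip\noindent
{\bf Case 2}: High order solitons

Take $P=(\kappa^2-\kappa+\frac12)^N$, which corresponds to the value $\zeta=1+\ii$ used in \cite{GLL}. Then $w_{1,2}=\pm\ii/2$ and $\nu_{1,2}=1$. Define $\rho_2(\xi)$ for $0<|\xi|<2$ by
\[
\rho_2=\frac12\tan2\phi,\qquad |\xi|=\frac{2(\cos2\phi)^{3/2}}{\cos\phi},\qquad 0<\phi<\frac\pi4 .
\]
The second expression has negative derivative and runs from $2$ to $0$.

\begin{prop}\label{soliton}
At $\tau=0$, $\I=\rho_2(\xi)$ for $|\xi|<2$, and $\I=0$ for $|\xi|>2$.
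\end{prop}

\begin{proof}
Let $0<\xi<2$ and $\rho=\rho_2(\xi)$. Then $\kappa_1/\sqrt{\rho-w_1}=\ii e^{-\ii\phi}\sqrt{\cos2\phi}$, and \eqref{hodo} holds. The function $(w^2+\frac14)b(w)$ is a quadratic with leading coefficient $\xi$, and
\[
b(0)=\xi-2\cos\phi\sqrt{\cos2\phi}<0 .
\]
So $b$ has one negative and one positive zero. As $H(0)=H(\rho)=0$, the positive zero lies in $(0,\rho)$, and $H<0$ on this interval. Condition (ii) follows as well.

The set $\Omega$ is bounded, since $H>0$ near infinity. It contains $w_1$, for otherwise the even continuation of $H$ would violate the minimum principle. Lemma \ref{band} applies.

For $\xi>2$ take
\[
H=\xi\Im w-\frac12\log\left|\frac{w+\ii/2}{w-\ii/2}\right|,\qquad g'=\xi-\frac1{2w^2+1/2}.
\]
Since $H=0$ and $g'>0$ on $\mathbb R$, the triple $(f_1,f_2,f_3)=(H_+,0,H_-)$ solves the problem. Formula \eqref{Mg} gives the constant value $\M=\pi$.
\end{proof}

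\subsection{Solutions with NVBC}

On the sheet $k\sim w$ we have $k=w-(a+A^2)/2+O(w^{-1})$, so $\theta-\theta_0$ tends to a real constant at infinity. Suppose that Lemma \ref{band} applies to \eqref{core}. Suppose also that this branch of $k$ is made single valued by cuts inside the third phase, and that on $(\rho,\infty)$ it is the branch used in \eqref{M}. Since $f_1=f_2=0$ near the cuts, the same triple solves the problem for the plane wave, and \eqref{Mg} still holds. On the positive axis $\Re k$ is continuous and $k(0)=-a/2$. Hence
\begin{equation}\label{transfer}
\I=A^2+2\int_0^\infty\Re(k'-r')\,dw=\rho .
\end{equation}
In this situation the limit intensity does not depend on the background.

\medskip\noindent
{\bf Case 1}: Rational solitons generated from the vacuum

These solutions arise from $2N+1$ elementary steps at $\kappa=1$. The first step gives the plane wave with $A=2$, $a=-2$. The transformed eigenfunction is again a multiple of $v$ at the origin. So we take this plane wave as the seed, with $P=(\kappa-1)^{2N}$.

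\begin{prop}
For these solutions \eqref{outer} holds with a plus sign before the square root. At $\tau=0$,
\[
\I=\rho_1(\xi)\quad(|\xi|<1),\qquad \I=2+2\sqrt{1-\xi^{-2}}\quad(|\xi|>1).
\]
\end{prop}

\begin{proof}
Here $k^2=(w-1)^2$, and $\theta=\theta_0-\theta_0(1)$ on the sheet $k=w-1$. So the three-phase problem is that of Proposition \ref{rational}. On $0<w<1$, however, \eqref{M} uses the other sheet, which reverses the sign of the integrand. Therefore
\[
\I=4+2\Big(\int_1^\infty-\int_0^1\Big)(1-\Re r')\,dw=\alpha+\beta+2\sqrt{\alpha\beta}.\qedhere
\]
\end{proof}

\medskip\noindent
{\bf Case 2}: Rational solitons generated from a plane wave

Take $A=1$, $a=0$ and $P=(\kappa-1)^{2N}$. Then $k^2=w(w-1)$, and the spectral parameter is a branch point.

\begin{prop}
At $\tau=0$, $\I=\rho_1(\xi)$ for all $\xi\ne0$.
\end{prop}

\begin{proof}
For $\xi>0$ use \eqref{core} and \eqref{b1} with $\rho=\rho_1(\xi)>1$, and take $(f_1,f_2,f_3)=(H_+,0,H_-)$. Only condition (a) along the positive axis needs comment. On $(0,1)$ the function $k$ is imaginary, so \eqref{refl} continues each $f_i$ evenly, in agreement with the even continuation of $H$. On $(1,\rho)$ we have $b>0$ and thus $H<0$. On $(\rho,\infty)$ we have $g'>0$. So (a) holds as in Lemma \ref{band}, and the computation \eqref{transfer} applies.
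\end{proof}

\medskip\noindent
{\bf Case 3}: Rogue waves

Take $A=1$, $a=-1$ and $P=(\kappa^2-\kappa+\frac12)^N$. Then $k^2=w^2+\frac14$, and $u_N$ is the $N$-th order rogue wave of \cite{GLL} on the background $e^{-\ii x}$.

\begin{prop}
At $\tau=0$,
\[
\I=\rho_2(\xi)\quad(|\xi|<2),\qquad \I=\sqrt{1-4\xi^{-2}}\quad(|\xi|>2).
\]
\end{prop}

\begin{proof}
For $0<\xi<2$ the third phase in Proposition \ref{soliton} is connected and contains $\pm\ii/2$. It thus contains a cut for $k$, and \eqref{transfer} applies.

For $\xi>2$ cut $k$ along $[-\ii/2,\ii/2]$. Put $\lambda=\sqrt{1/4-\xi^{-2}}$ and
\[
g'=\frac{\xi w\sqrt{w^2+\lambda^2}}{w^2+1/4},\qquad w\in\mathbb C_+\setminus[0,\ii\lambda].
\]
This function satisfies \eqref{g}. Normalize $H=\Im g$ to vanish on the positive axis. It then vanishes on the negative axis and on both sides of $[0,\ii\lambda]$. The sign of $g'$ shows that $H>0$ next to the positive axis and on both sides of $(0,\ii\lambda)$, and that $H<0$ on $(\ii\lambda,\ii/2)$.

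Take $(f_1,f_2,f_3)=(H_+,0,H_-)$. The upper part of the cut lies in the third phase. Across the lower part, $H$ continues harmonically to $-H$, while \eqref{sheet} turns the first phase into the second. So (a) holds, and (b), (c) are clear. Since $\partial_\xi g'=w/\sqrt{w^2+\lambda^2}$, formula \eqref{Mg} gives
\[
\I=1+2\Big[k-\sqrt{w^2+\lambda^2}\,\Big]_0^\infty=2\lambda .\qedhere
\]
\end{proof}

In particular, the averaged intensity of a high order rogue wave falls to zero at $x=\pm2N$ before it returns to the background level.

\subsection{The central peak}

We return to an arbitrary seed and arbitrary $\kappa_j$, and put $\sigma=\sum_j\nu_j\kappa_j>0$.

\begin{thm}\label{peak}
Let $K$ be a compact subset of $(2\sqrt6-5,\frac12)$. For all sufficiently large $\rho$ and all $\tau=\hat\tau\sigma\rho^{-5/2}$ with $\hat\tau\in K$, the limit intensity equals $\rho$ at the point $(\xi,\tau)$ determined by \eqref{hodo}. In this region $\I$ is independent of the background and solves
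\[
\I_\tau+3\I\,\I_\xi=0 .
\]
In particular, $\I(\xi,0)\sim(\sigma/|\xi|)^{2/3}$ as $\xi\to0$.
\end{thm}

\begin{proof}
By \eqref{hodo}, at fixed $\tau$ we have $\partial\xi/\partial\rho=\sigma\rho^{-5/2}(3\hat\tau-\frac32+o(1))\ne0$. So $\rho$ is locally a smooth function of $(\xi,\tau)$. We check Lemma \ref{band} for \eqref{core}. As $\rho\to\infty$,
\[
\sigma^{-1}\rho^{3/2}\,b(\rho z)\to\hat b(z)=1+\hat\tau-4\hat\tau z+\frac1{2z},
\]
uniformly for $\hat\tau\in K$ and $|z|$ bounded below. We have $\hat b>0$ on $(0,1]$, because $\hat b(1)=\frac32-3\hat\tau$, $\hat b$ decreases when $\hat\tau\ge0$, and $\hat b>1+\hat\tau$ when $\hat\tau<0$. Also
\[
\hat b\Big(-\frac{2+\sqrt6}4\Big)=(3+\sqrt6)\big(\hat\tau+5-2\sqrt6\big)>0 .
\]
For large $\rho$ and $w\ge\rho$, the function $b$ is decreasing if $\tau\ge0$ and positive if $\tau<0$. This gives (ii).

Continue $H$ evenly to the half-disc $|\kappa|<\sqrt\rho/2$, $\Re\kappa>0$. There $H+G$ is harmonic and vanishes on the diameter. It is $O(\rho^{-1/2})$ on the arc, as one sees by integrating $g'=O(\rho^{-3/2})$ along $|w|=\rho/4$. Hence
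\[
|H+G|\le C\rho^{-1}\Re\kappa\quad\text{for }|\kappa|\le\sqrt\rho/4,\qquad\text{while}\qquad G\ge\frac{\Re\kappa}{C(1+|\kappa|^2)} .
\]
So there is a fixed $\varepsilon>0$ such that $H<0$ for $|\kappa|\le\varepsilon\sqrt\rho$, once $\rho$ is large. On $\varepsilon^2\rho\le w\le\rho$ we have $b>0$, so $H$ increases to $H(\rho)=0$. This gives (i).

The small half-disc lies in the third phase and its radius exceeds the moduli of all zeros of $k$. So \eqref{transfer} yields $\I=\rho$. The differential equation and the behaviour at $\tau=0$ follow from \eqref{hodo}.
\end{proof}

The equation in Theorem \ref{peak} is the one satisfied by $|u|^2$ when the term $u_{xx}$ is dropped from \eqref{dnls}. The flanks of the peak therefore move by self-steepening alone.

\section{Conclusion and Discussion}

The high order solutions of DNLS built from a common eigenfunction have a limit shape on the scale $x,t\sim N$. It is obtained everywhere from one free boundary problem. At $t=0$ the shape is algebraic for each of the five examples from \cite{GLL}, and near the peak it obeys a law common to all backgrounds.

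Several questions remain. Theorem \ref{main} gives no rate of convergence and does not describe the oscillations that are averaged out. For $t\ne0$ we have solved the free boundary problem in closed form only in some regions, and a list of all its configurations would give the full phase diagram. We have also not treated odd multiplicities at real spectral parameters in general, or independent eigenfunctions at different spectral parameters. We expect the latter to lead to more than three phases.

\end{document}
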